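\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\tf}{\textsc{f}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\go}{\omega}
\newcommand{\gep}{\varepsilon}
\newcommand{\tga}{{\widetilde\alpha}}
\newcommand{\htau}{\widehat\tau}

\title[Pinning in a correlated environment: a short proof]{A short proof of the sharp critical behavior for pinning in a renewal environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

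\begin{abstract}
This article concerns a pinning model whose environment is constant on the stretches of a renewal process with power-law gaps. Berger and Lacoin found the order of its free energy near the critical point, including a logarithmic correction, and showed that the number of contacts is tight at the critical point. We give short, self-contained proofs of both theorems. Their two-level coarse graining is replaced by one explicit Lyapunov function for a killed renewal, which handles finite and infinite mean return times together. At the critical point we also obtain the limit law of the number of contacts.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Physical motivations}
Pinning models describe a polymer that is attracted to a line, or the two strands of a DNA molecule bound to each other \cite{Book}. When the interaction varies along the line with long-range correlations, the unbinding transition is expected to differ from the one seen with independent disorder \cite{WH}. Berger and Lacoin \cite{BL} introduced a model in which this effect can be measured precisely. Its transition is driven by rare long regions free of repulsive sites. Our purpose is to derive their results by a direct argument.

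\subsection{Definition of the model}
The contacts of the polymer with the line form a renewal process $\tau=\{\tau_0=0<\tau_1<\cdots\}$ on the integers, of law $\bP$. We set $K(j):=\bP(\tau_1=j)$ and $\bar K(j):=\bP(\tau_1>j)$. As in \cite{BL}, $K$ is a strictly positive probability on $\N=\{1,2,\dots\}$, and
\begin{equation}\label{eq:K}
K(j)\sim c_K\, j^{-(1+\ga)},\qquad c_K>0,\quad \ga>0,\quad \ga\neq1 .
\end{equation}
Throughout, we write
\[
\gamma:=1\wedge\ga .
\]
The environment is built from a second renewal $\htau$, with $\htau_0=0$ and finite gaps, and from an independent sequence $(X_i)_{i\ge1}$ of i.i.d.\ variables uniform on $\{-1,0\}$. We denote their joint law by $\bbP$ and assume that
\begin{equation}\label{eq:hatK}
\bbP(\htau_1=j)\sim \hat c_K\, j^{-(1+\tga)},\qquad \hat c_K>0,\quad \tga>1 .
\end{equation}
We put $\go_x:=X_i$ for all $x$ in the $i$-th \emph{stretch} $(\htau_{i-1},\htau_i]$. For $\gb>0$ and $h\in\mathbb R$, the polymer measure is
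\[
\frac{\mathrm d\bP^{\go,\gb}_{N,h}}{\mathrm d\bP}(\tau):=\frac1{Z^{\go,\gb}_{N,h}}
\exp\Big(\sum_{x=1}^N(h+\gb\go_x)\ind_{\{x\in\tau\}}\Big),
\]
where the partition function $Z^{\go,\gb}_{N,h}$ is the normalizing constant.

Intervals of sites are sets of integers. The letters $c,C$ denote positive constants that may change from line to line. They depend only on $\gb$ and on the laws of the two renewals.

\subsection{Preliminaries on the disordered model}
The free energy is the almost sure limit
\[
\tf(\gb,h):=\lim_{N\to\infty}\frac1N\log Z^{\go,\gb}_{N,h}.
\]
It exists by the usual superadditivity argument, see \cite[Chapter 4]{Book} and \cite{BL}. Our proofs do not depend on this, since they bound the lower and the upper limit directly. Clearly $\tf(\gb,h)$ is non-decreasing in $h$, and $\tf(\gb,h)\le h$ for $h\ge0$.

Since $\go\le0$, the disorder can be read as a killing. Call $y$ a \emph{trap} if $\go_y=-1$. For fixed $\go$, let $Y$ be the following Markov chain on $\{0,1,\dots\}\cup\{\infty\}$, whose law we write $\bP_x$ when $Y_0=x$. It follows the renewal, $Y_s=x+\tau_s$, except that each time it lands on a trap it is killed with probability $1-e^{-\gb}$, and equals $\infty$ from that step on. Thus $Y$ is non-decreasing, and it moves from $x$ to a finite $y>x$ with probability $K(y-x)e^{\gb\go_y}$. Summing over the number of contacts and the position of the last one gives
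\begin{equation}\label{eq:ZY}
Z^{\go,\gb}_{N,h}=\sum_{s=0}^N e^{hs}\sum_{y=0}^N\bP_0(Y_s=y)\,\bar K(N-y).
\end{equation}
The term of index $s$ is the weight of the event $|\tau\cap[0,N]|=s+1$.

\subsection{Main results and comparison with earlier work}
The main theorem of \cite{BL} is the following. (We use the numbering of the arXiv version.)

\begin{theorem}[{\cite[Theorem 1.5]{BL}}]\label{th:F}
Let $\gb>0$ and $h_0\in(0,1)$. There are $C_1,C_2>0$ such that for all $h\in(0,h_0]$,
\begin{equation}\label{eq:main}
C_1\,h^{\tga/\gamma}|\log h|^{1-\tga}\le\tf(\gb,h)\le C_2\,h^{\tga/\gamma}|\log h|^{1-\tga}.
\end{equation}
\end{theorem}

\begin{rem}
Since $\tf$ is monotone and $\tf\le h$, it is enough to prove \eqref{eq:main} for small $h$, and the upper bound then holds on all of $(0,1)$. The range is printed as $(0,1)$ in \cite{BL}. For the lower bound one has to stay away from $h=1$, where $|\log h|^{1-\tga}$ diverges.
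\end{rem}

The second theorem of \cite{BL} (Theorem 1.7 there) is the tightness assertion below. Our proof gives convergence as well.

\begin{theorem}\label{th:tight}
Let $\gb>0$. For almost every $\go$, the laws of $|\tau\cap[0,N]|$ under $\bP^{\go,\gb}_{N,0}$ are tight. More precisely, $\Lambda:=\sum_{s\ge0}\bP_0(Y_s<\infty)$ is finite, $Z^{\go,\gb}_{N,0}\sim\Lambda\bar K(N)$, and for every $s\ge0$,
\[
\lim_{N\to\infty}\bP^{\go,\gb}_{N,0}\big(|\tau\cap[0,N]|=s+1\big)=\Lambda^{-1}\,\bP_0(Y_s<\infty).
\]
\end{theorem}

We do not revisit the quantitative tail bounds of \cite[Proposition 1.8]{BL}.

Without disorder the free energy is of order $h^{1/\gamma}$ \cite{Fisher,Book}, so Theorem \ref{th:F} says that this environment always changes the critical exponent. The difficult half is the upper bound. In \cite{BL} it is proved separately for $\ga>1$ and for $\ga<1$. In each case the partition function is factorized over blocks, and then over groups of blocks. The logarithm comes from a product of small losses, one per block, each estimated through the law of the point where $\tau$ enters the block. Berger \cite{B} later extended the one-level coarse graining to general binary environments, but the resulting upper bound does not capture the logarithm. We know of no other proof of \eqref{eq:main}.

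The upper bound given here needs no factorization of the partition function and no entrance laws. Nor do we use the solution of the homogeneous model, local large deviation theorems, or the induction on scales by which tightness is obtained in \cite{BL}. The cases $\ga<1$ and $\ga>1$ are distinguished only inside Lemma \ref{lem:ren}. The only limit theorems we quote are the law of large numbers and the renewal theorem.

Several ideas are borrowed. From \cite{BL} we take the identification of the relevant regions, the principle of the lower bound (see also \cite{B}), the two exceptional configurations in \eqref{eq:Ej}, and the hitting argument in Lemma \ref{lem:ren}(ii). The language of soft traps is classical \cite{Sz}; see \cite{PS} for a simple random walk among renewal traps. Drift conditions over a number of steps that depends on the starting point go back to Malyshev and Men'shikov, see \cite{MT}. In Section \ref{sec:tight} we sort trajectories by their number of steps and their longest jump, as Alexander and Zygouras \cite{AZ} do for i.i.d.\ disorder. The finiteness of $\Lambda$ is the analogue of a result of Mourrat \cite{M} on the interior of the delocalized phase in that setting.

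\subsection{Ideas of the proofs}
By \eqref{eq:ZY}, each step of $Y$ earns a factor $e^h$, which competes with the killing. We therefore follow $Y$ for a fixed \emph{number of steps}, rather than across a fixed region of space.

Let $L$ be a small multiple of $h^{-1/\gamma}$. It takes about $L^\gamma$ steps to travel a distance $L$, and the factor earned meanwhile is close to $1$. If traps have positive density at scale $L$, the killing outweighs this factor.

Suppose next that traps are scarce over a length $L\log L$, and dense from there up to distance $ML$, where $M$ is a power of $L$. We then wait for about $L^\gamma\log L$ steps. The factor earned is a power of $L$ whose exponent is as small as we like. To survive, $Y$ must either be lucky about $\log L$ times or travel a distance $ML$. Both cost a fixed power of $L$, the second one simply by Markov's inequality. So the killing wins again, and this is the source of the logarithm.

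The remaining sites have density $O((L\log L)^{1-\tga})$. The Lyapunov function charges $1/L$ for each of them, which gives \eqref{eq:main}. At $h=0$, the same killing estimate shows that $Y$ reaches a distant site essentially by one long jump, and this gives Theorem \ref{th:tight}.

\section{Lower bound on the free energy}

Let $h$ be small. With $C_0$ as in Lemma \ref{lem:ren}(i), set in this section
\[
s:=\lceil 2/h\rceil,\qquad L:=\lceil(2C_0s)^{1/\gamma}\rceil,\qquad k:=\lceil2(1+\ga)\tga\log L\rceil .
\]
Then $\bP(\tau_s\le L)\ge1/2$, and hence
\begin{equation}\label{eq:gain}
e^{hks}\,\bP(\tau_{ks}\le kL)\ge e^{2k}2^{-k}\ge e^k .
\end{equation}
Let $b_1<b_2<\cdots$ be the right ends of the stretches that have length greater than $kL$ and carry $\go\equiv0$, and let $b_0:=0$. By the law of large numbers, almost surely,
\[
\lim_{J\to\infty}\frac{b_J}J=\ell:=\frac{2\,\bbE[\htau_1]}{\bbP(\htau_1>kL)}\le C(kL)^{\tga}.
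\]

We keep only the trajectories that, for $j=1,\dots,J$ in turn, jump directly to $b_j-kL$ and then make $ks$ steps of total length at most $kL$. The $j$-th direct jump has length at most $b_j-b_{j-1}$, so it has probability at least $c(b_j-b_{j-1})^{-(1+\ga)}$. These trajectories touch no trap in $[1,b_J]$. By \eqref{eq:gain} and the concavity of the logarithm,
\[
\log Z^{\go,\gb}_{b_J,h}\ge\sum_{j=1}^J\big(k-C-(1+\ga)\log(b_j-b_{j-1})\big)
\ge J\Big(k-C-(1+\ga)\log\frac{b_J}J\Big).
\]
Replacing $b_J$ by $N\in[b_J,b_{J+1})$ lowers the left side by at most $\gb(N-b_J)=o(N)$. Our choice of $k$ gives $C+(1+\ga)\log\ell\le 2k/3$ for small $h$. Therefore
\[
\tf(\gb,h)\ge\frac k{3\ell}\ge cL^{-\tga}(\log L)^{1-\tga}.
\]
As $L$ is of order $h^{-1/\gamma}$, this is the lower bound in \eqref{eq:main}. \qed

\section{Upper bound on the free energy}\label{sec:upper}

Set $\mu:=2\bbE[\htau_1]$ and $D:=\lceil4\mu\rceil$. For a large integer $L$, let now
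\[
k:=\lceil\log L\rceil,\qquad M:=\lceil L^{(\tga-1)/2}\rceil,\qquad n:=\lceil DL^\gamma\rceil .
\]
We say that a site $x\ge0$ is
\begin{itemize}
\item \emph{good} if $(x,x+DL]$ contains at least $L$ traps;
\item \emph{fair} if every site of $[x+kL,x+ML]$ is good;
\item \emph{bad} if it is neither good nor fair.
\end{itemize}
Let $W$ be the union of the intervals $[x,x+L)$ over all bad sites $x$. The upper bound follows from two statements, of which the first is deterministic.

\begin{proposition}\label{prop:det}
There is $\gep>0$ such that for all large $L$, all $h\in(0,\gep L^{-\gamma}]$ and all $\go\in\{-1,0\}^\N$,
\[
\limsup_{N\to\infty}\frac1N\log Z^{\go,\gb}_{N,h}\le\frac1L\,\limsup_{N\to\infty}\frac{|W\cap[0,N)|}N .
\]
\end{proposition}

\begin{proposition}\label{prop:dens}
For all large $L$, almost surely,
\[
\limsup_{N\to\infty}\frac{|W\cap[0,N)|}N\le C(L\log L)^{1-\tga}.
\]
\end{proposition}

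Indeed, for small $h$ we may take $L:=\lfloor(\gep/h)^{1/\gamma}\rfloor$. We get $\tf(\gb,h)\le CL^{-\tga}(\log L)^{1-\tga}$, which completes the proof of Theorem \ref{th:F}.

\subsection{The deterministic bound}
For a set of sites $V$, define the non-increasing function
\[
\phi_V(x):=\exp\big(-|V\cap[0,x)|/L\big),\qquad \phi_V(\infty):=0 .
\]

\begin{lemma}\label{lem:good}
There is $\kappa>0$, independent of $L$, $V$ and $\go$, such that
\[
\bE_x[\phi_V(Y_n)]\le e^{-\kappa}\phi_V(x)
\]
whenever $x$ is good or $[x,x+L)\subset V$.
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:ren}(ii) and its constant $p$. If $x$ is good, take $A=\{a\in[1,DL]:\go_{x+a}=-1\}$. This shows that $Y_n=\infty$ with probability at least $p':=p(1-e^{-\gb})$. If $[x,x+L)\subset V$, take $A=[L,2L)$. This shows that $Y_n\ge x+L$ with probability at least $p$. In both cases $\phi_V(Y_n)\le\phi_V(x)/e$ with probability at least $p'$. Since $\phi_V(Y_n)\le\phi_V(x)$ always, we can take $e^{-\kappa}=1-p'(1-1/e)$.
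\end{proof}

From a fair site we wait longer. Set $r:=\lceil2k/\kappa\rceil$ and $m:=rn$, so that $n\le m\le CL^\gamma\log L$.

\begin{lemma}\label{lem:fair}
There is $\delta>0$ such that for all large $L$, every $\go$ and every fair site $x$,
\[
\bP_x(Y_m<\infty)\le L^{-\delta}.
\]
\end{lemma}

\begin{proof}
Let $V:=[x,x+(k+1)L)$ and $\psi:=\phi_V\ind_{[x,x+ML]}$. Each $y\in[x,x+ML]$ is good or satisfies $[y,y+L)\subset V$. By Lemma \ref{lem:good}, $\bE_y[\psi(Y_n)]\le e^{-\kappa}\psi(y)$ for these $y$. The same is true for $y>x+ML$, where both sides vanish. We iterate this $r$ times. Since $\psi(x)=1$ and $\psi\ge e^{-k-1}$ on $[x,x+ML]$, we get
\[
\bP_x(Y_m\le x+ML)\le e^{k+1}\,\bE_x[\psi(Y_m)]\le e^{k+1-\kappa r}\le e/L .
\]
On the other hand, by Lemma \ref{lem:ren}(i),
\[
\bP_x(x+ML<Y_m<\infty)\le\bP(\tau_m>ML)\le C_0\,m(ML)^{-\gamma}\le CM^{-\gamma}\log L .
\]
Any positive $\delta<\min\{1,\gamma(\tga-1)/2\}$ will therefore do.
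\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:det}]
Since $n\le CL^\gamma$ and $m\le CL^\gamma\log L$, we can fix $\gep$, independently of $L$, so that $h\le\gep L^{-\gamma}$ implies $hn\le\kappa$ and $hm\le\delta\log L$. Write $\phi:=\phi_W$. For every site $x$ there is then $t=t(x)\in\{n,m\}$ such that
\begin{equation}\label{eq:drift}
\bE_x[\phi(Y_t)]\le e^{-ht}\phi(x).
\end{equation}
Indeed, if $x$ is good or bad, Lemma \ref{lem:good} gives this with $t=n$. If $x$ is fair, Lemma \ref{lem:fair} gives it with $t=m$, because $\phi(Y_m)\le\phi(x)\ind_{\{Y_m<\infty\}}$.

It follows that for all $x$ and all $s\ge0$,
\[
\bE_x[\phi(Y_s)]\le e^{h(m-s)}\phi(x).
\]
For $s\le m$ this holds because $\phi(Y_s)\le\phi(x)$. For $s>m$ it follows by induction on $s$, using the Markov property at time $t(x)$ and \eqref{eq:drift}. Taking $x=0$, and using $\phi\ge\phi(N)$ on $[0,N]$, we obtain $e^{hs}\bP_0(Y_s\le N)\le e^{hm}/\phi(N)$. Hence, by \eqref{eq:ZY},
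\[
Z^{\go,\gb}_{N,h}\le(N+1)\,e^{hm}\exp\big(|W\cap[0,N)|/L\big).\qedhere
\]
\end{proof}

\subsection{The density of bad sites}
Let $\sigma_1<\sigma_2<\cdots$ be the right ends of the stretches with $X_i=-1$. All of them are traps. With $\sigma_0:=0$ they form a renewal process whose gaps have mean $\mu$. For $j\ge0$ put
\[
T_j:=\sigma_{jL},\qquad B_j:=[T_j,T_{j+1}),\qquad \xi_j:=T_{j+2}-T_j .
\]
Each $B_j$ has at least $L$ sites, and $(T_{j+1},T_{j+2}]$ contains at least $L$ traps. In particular,
\begin{equation}\label{eq:goodblock}
\xi_j\le DL\quad\Longrightarrow\quad\text{every site of $B_j$ is good}.
\end{equation}
Each $\xi_j$ has the law of $\sigma_{2L}$, so Lemma \ref{lem:FN} gives, for $t\ge DL$,
\begin{equation}\label{eq:xi}
\bbP(\xi_j>t)\le CLt^{-\tga},\qquad \bbE[\xi_j\ind_{\{\xi_j>t\}}]\le CLt^{1-\tga}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:dens}]
If $x\in B_j$ and $\xi_j\le kL$, then $[x+kL,x+ML]$ is contained in $B_{j+2}\cup\dots\cup B_{j+M}$. So, by \eqref{eq:goodblock}, $B_j$ can contain a bad site only on the event
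\begin{equation}\label{eq:Ej}
E_j:=\{\xi_j>kL\}\cup\bigcup_{i=2}^M\{\xi_j>DL,\ \xi_{j+i}>DL\}.
\end{equation}
For $x\in B_j$ we have $[x,x+L)\subset[T_j,T_{j+2})$. Since $T_j\ge jL$, it follows that
\[
|W\cap[0,N)|\le\sum_{0\le j\le N/L}\xi_j\ind_{E_j}.
\]
The summands form a stationary sequence with finite range of dependence. By the law of large numbers, the upper density of $W$ is almost surely at most $L^{-1}\bbE[\xi_0\ind_{E_0}]$. As $\xi_0$ is independent of $\xi_i$ for $i\ge2$, \eqref{eq:xi} yields
\[
L^{-1}\bbE[\xi_0\ind_{E_0}]\le C(kL)^{1-\tga}+CL^{1-\tga}\cdot ML^{1-\tga}.
\]
The first term dominates, because $ML^{1-\tga}\le2L^{-(\tga-1)/2}$.
\end{proof}

\section{Proof of Theorem \ref{th:tight}}\label{sec:tight}

Let $G(y):=\sum_{s\ge0}\bP_0(Y_s=y)$ be the probability that $Y$ visits the site $y$, so that $\Lambda=\sum_{y\ge0}G(y)$. Fix $\theta$ with $2\gamma/(\tga+1)<\theta<\gamma$.

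\begin{lemma}\label{lem:G}
For almost every $\go$, one has $G(y)=O(y^{\theta-1-\ga})$ as $y\to\infty$. In particular $\Lambda<\infty$.
\end{lemma}

We first deduce the theorem. Since $\sum_{j=0}^N\bar K(j)\le CN^{1-\gamma}$, the lemma gives
\[
\sum_{N/2<y\le N}G(y)\bar K(N-y)=O(N^{\theta-\gamma-\ga})=o(\bar K(N)).
\]
The ratio $\bar K(N-y)/\bar K(N)$ is bounded for $y\le N/2$, and tends to $1$ for fixed $y$. By dominated convergence, every function $f$ with $0\le f\le G$ satisfies
\[
\lim_{N\to\infty}\frac1{\bar K(N)}\sum_{y=0}^Nf(y)\bar K(N-y)=\sum_{y\ge0}f(y).
\]
In view of \eqref{eq:ZY}, the choices $f=G$ and $f(y)=\bP_0(Y_s=y)$ give the two limits in Theorem \ref{th:tight}. The limit law has total mass one, so tightness follows. \qed

\begin{proof}[Proof of Lemma \ref{lem:G}]
Let $y$ be large, and set
\[
s:=\lceil y^\theta\rceil,\qquad q:=\Big\lceil\frac{1+\ga}{\gamma-\theta}\Big\rceil,\qquad u:=\frac y{2q},\qquad g(y):=\sum_{x<y}G(x)\ge1 .
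\]
We distinguish three ways of visiting $y$.

\smallskip
\emph{The visit takes more than $s$ steps.} By \eqref{eq:goodblock} and \eqref{eq:xi}, the probability that some site of $[0,ML]$ is not good at scale $L$ is at most $C(M+1)L^{1-\tga}$. This is summable over $L\in\{2,4,8,\dots\}$. Take for $L$ the smallest power of $2$ with $L^{(\tga+1)/2}\ge y$. Then $ML\ge y$ and $n\le Cy^{2\gamma/(\tga+1)}$. By the Borel--Cantelli lemma, almost surely, all sites of $[0,y]$ are good once $y$ is large. Lemma \ref{lem:good} with $V=\emptyset$ then gives $\bP_x(Y_n<\infty)\le e^{-\kappa}$ for all $x\le y$. For large $y$, this case thus has probability at most
\[
\bP_0(Y_s\le y)\le e^{-\kappa\lfloor s/n\rfloor}\le y^{-1-\ga}.
\]

\smallskip
\emph{It takes at most $s$ steps, all shorter than $u$.} We cut the trajectory as in the inequality of Hoffmann-J{\o}rgensen \cite{HJ}. Let $S_0:=0$, and let $S_{i+1}$ be the first $j$ with $\tau_j\ge\tau_{S_i}+u$. The durations $S_{i+1}-S_i$ of these passages are i.i.d. Up to the visit, each passage covers a distance less than $2u$. Since $y=2qu$, the first $q$ passages are completed by then, so each of them lasts at most $s$ steps. By Lemma \ref{lem:ren}(i), this has probability at most
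\[
\bP(\tau_s\ge u)^q\le Cy^{-(\gamma-\theta)q}\le Cy^{-1-\ga}.
\]

\smallskip
\emph{It takes at most $s$ steps, one of which has length $v\ge u$.} We sum over the origin $x$ of that step and the number $j$ of later steps, and ignore the killing after $x$. This gives at most
\[
\sum_{x<y}G(x)\sum_{j=0}^{s-1}\sum_{v\ge u}K(v)\,\bP(\tau_j=y-x-v)\le g(y)\,s\max_{v\ge u}K(v)\le Cg(y)\,y^{\theta-1-\ga}.
\]

\smallskip
Altogether $G(y)\le Cg(y)y^{\theta-1-\ga}$ for large $y$, that is,
\[
g(y+1)\le g(y)\big(1+Cy^{\theta-1-\ga}\big).
\]
Since $\theta<\ga$, the product of these factors converges. So $g$ is bounded, and the lemma follows.
\end{proof}

\appendix
\section{Renewal estimates}

The first lemma concerns $\tau$. Part (ii) is a version of \cite[Lemma 4.5]{BL} that keeps track of the number of steps.

\begin{lemma}\label{lem:ren}
\textup{(i)} There is $C_0$ such that $\bP(\tau_s\ge t)\le C_0\,s\,t^{-\gamma}$ for all integers $s\ge0$ and all $t>0$.

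\textup{(ii)} For each integer $D\ge2$ there is $p>0$ such that, for all $L\in\N$ and all $A\subset[1,DL]$ with $|A|\ge L$,
\[
\bP\big(\tau_i\in A\text{ for some }i\le DL^\gamma\big)\ge p .
\]
\end{lemma}

\begin{proof}
(i) If $\tau_s\ge t$, then $\sum_{i=1}^s\big((\tau_i-\tau_{i-1})\wedge t\big)\ge t$. By \eqref{eq:K}, $\bE[\tau_1\wedge t]\le C_0t^{1-\gamma}$. Now apply Markov's inequality.

(ii) If $\ga>1$, the renewal theorem and the positivity of $K$ give $p:=\inf_{a\ge1}\bP(a\in\tau)>0$. This suffices, since $\tau_i\in A$ forces $i\le DL$.

If $\ga<1$, let $A':=A\cap(L/2,DL]$, which has at least $L/2$ points. By (i) there is $c_1\in(0,1)$ such that $\bP(\tau_i\le L/2)\ge1/2$ for $0\le i\le c_1L^\ga$. For these $i$ we have $i+1\le DL^\ga$. The events $\{\tau_i\le L/2,\ \tau_{i+1}\in A'\}$ are disjoint, there are at least $c_1L^\ga$ of them, and each has probability at least
\[
\frac12\cdot\frac L2\,\min_{1\le j\le DL}K(j)\ge cL^{-\ga},
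\]
where $c$ depends on $D$.
\end{proof}

The second lemma concerns the renewal $\sigma$ of Section \ref{sec:upper}. It is a case of the Fuk--Nagaev inequality \cite{FN}, and we include the usual truncation proof.

\begin{lemma}\label{lem:FN}
For all $j\in\N$ and $t\ge2\mu j$,
\[
\bbP(\sigma_j>t)\le Cjt^{-\tga},\qquad \bbE[\sigma_j\ind_{\{\sigma_j>t\}}]\le Cjt^{1-\tga}.
\]
\end{lemma}

\begin{proof}
The second bound follows from the first by integration. For the first, we condition on the first index $i$ with $X_i=-1$ and use \eqref{eq:hatK}. This gives, for all $u>0$,
\[
\bbP(\sigma_1>u)\le\sum_{i\ge1}2^{-i}\,i\,\bbP(\htau_1>u/i)\le Cu^{-\tga}.
\]
Fix $a\in(1,2\wedge\tga)$, so that $\bbE[\sigma_1^a]<\infty$. Let $u:=(a-1)t/(2\tga)$, and define $\lambda>0$ by $e^{\lambda u}=t^{a-1}$. For $0\le z\le u$, the exponential series gives $e^{\lambda z}\le1+\lambda z+(z/u)^ae^{\lambda u}$. Hence
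\[
\bbE\big[e^{\lambda(\sigma_1\wedge u)}\big]\le1+\lambda\mu+C/t .
\]
Either one of the first $j$ gaps exceeds $u$, or $\sigma_j$ equals the sum of the gaps truncated at $u$. Therefore
\[
\bbP(\sigma_j>t)\le j\,\bbP(\sigma_1>u)+e^{-\lambda t+\lambda\mu j+Cj/t}\le Cjt^{-\tga}+Ce^{-\lambda t/2}.
\]
By the choice of $u$ and $\lambda$, we have $e^{-\lambda t/2}=t^{-\tga}$.
\end{proof}

\end{document}
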